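\documentclass[11pt,reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\B}{\mathbb{B}}

\begin{document}
\title[Scalar flat compactifications: a short proof]{A short proof of Raulot's inequality for scalar flat compactifications of Poincar\'e-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Raulot's integral inequality between the mean curvature and the scalar curvature of the boundary of a scalar flat compactification of a Poincar\'e-Einstein manifold, including its equality case. The inequality is obtained without asymptotic expansions and without knowing that the boundary is umbilical. The equality case is settled from a maximum point of the defining function, with no study of the boundary and no appeal to a rigidity theorem.
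\end{abstract}

\maketitle

\section{Introduction}

Graham and Zworski \cite{GZ} attached to a Poincar\'e-Einstein manifold $(X^{n+1},g_+)$ a family of conformally covariant operators acting on its boundary at infinity. The operator of order one, the conformal half-Laplacian, is a Dirichlet-to-Neumann map \cite{GG,CG}. It records the mean curvatures of those compactifications $g=\rho^2g_+$ whose scalar curvature vanishes. The model is the Poincar\'e ball,
\[
X=\B^{n+1},\qquad \rho=\tfrac12(1-|x|^2),\qquad g=\text{the Euclidean metric}.
\]
Its boundary has mean curvature $H=1$ and scalar curvature $R_\gf=n(n-1)$, where $\gf$ is the induced metric. Raulot \cite[Theorem 2.1]{Ra2} proved that this example is extremal: every scalar flat compactification satisfies
\[
n(n-1)\int_{\partial X}H^2\,ds\geq\int_{\partial X}R_\gf\,ds,
\]
and only the hyperbolic space has a compactification realizing equality. He deduced estimates for the half-Laplacian, the renormalized volume and the Dirac operator.

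The proofs known to us all start from a divergence identity of Obata \cite{Ob}, brought to this setting by Gursky and Han \cite{GH}. Two tasks then remain. The first is to compute a boundary term. Chen, Lai and Wang \cite{CLW}, who treat constant $H$, and X.~Wang and Z.~Wang \cite{WW} do so by expanding $\rho$ to third order. Raulot \cite{Ra1,Ra2} first shows that the boundary is umbilical, then passes to the limit in a collar and applies the Gauss equation. In recent work, Zhou \cite[Section 3]{Zh} writes the identity as the superharmonicity of $(1-|\nabla\rho|^2)/\rho$, and takes the normal derivative of this function from the asymptotics of the scattering problem.

The second task, the equality case, is the longer one. In \cite{Ra2}, the Ricci identity shows that $\Delta\rho$ is constant. A computation along the boundary shows that $H$ is a non zero constant, and Stokes' formula expresses it as a ratio of volumes. A rigidity lemma of Xia \cite{Xia} then gives the conclusion. In \cite{CLW} the last steps are Reilly's formula and a theorem of Ros \cite{Ros}. In \cite{Zh}, for constant $H$, the problem is reduced to an equation of Obata type, whose solution is quoted from \cite{WZ}.

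In this paper we keep the divergence identity, which is not ours, and shorten both of the remaining steps. The boundary term does not have to be computed. An upper bound is enough, and the Gauss equation gives the right one for \emph{any} hypersurface, by the Cauchy-Schwarz inequality. So umbilicity, collar coordinates and expansions are not needed. The equality case does not require the geometry of the boundary either. Differentiating the scalar curvature equation once shows that $-\nabla\rho$ generates dilations, and the exponential map at a maximum point of $\rho$ is then an isometry from the Poincar\'e ball onto $(X,g_+)$. That a dilation forces flatness is a classical idea, found in Kobayashi \cite{Ko} and Tashiro \cite{Ta}; the few lines we need are written out.

The whole proof is in Section \ref{sec:int}. Apart from elementary facts on geodesics and covering maps, it uses the conformal change formula for the Ricci tensor, the contracted Bianchi identity, the divergence theorem and the Gauss equation. Section \ref{sec:eig} recalls how Raulot's eigenvalue estimate follows.

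\section{The integral inequality}\label{sec:int}

Let $n\geq2$, and let $X$ be the interior of a compact connected $(n+1)$-manifold $\Xb$ with non empty, possibly disconnected, boundary. A \emph{defining function} is a function $\rho\in C^3(\Xb)$ which is positive on $X$ and satisfies $\rho=0$ and $d\rho\neq0$ on $\partial X$. A metric $g_+$ on $X$ is \emph{Poincar\'e-Einstein} if $\Ric_{g_+}=-ng_+$ and, for some defining function, $g=\rho^2g_+$ extends to a $C^3$ metric on $\Xb$. Any such $(\Xb,g)$ is called a \emph{compactification} of $(X,g_+)$, or of any manifold isometric to it. These hypotheses are implied by those of \cite{Ra2}, where the regularity is $C^{3,\alpha}$ and the conformal infinity has a smooth representative.

Unlabelled quantities refer to $g$, and $\Delta=\operatorname{tr}\nabla^2$. On $\partial X$, we write $N$ for the outward unit normal, $L=\nabla N$ for the second fundamental form, $H=\frac1n\operatorname{tr}L$ for the mean curvature, and $R_\gf$ for the scalar curvature of the induced metric $\gf$.

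Assume that $g$ is scalar flat. The conformal change formula \cite[Theorem 1.159]{Be} for $g_+=\rho^{-2}g$ is
\[
\Ric_{g_+}=\Ric+(n-1)\rho^{-1}\nabla^2\rho+\big(\rho^{-1}\Delta\rho-n\rho^{-2}|\nabla\rho|^2\big)g.
\]
Define a function $q$ on $X$ by
\begin{equation}\label{eq:q}
2\rho q=1-|\nabla\rho|^2.
\end{equation}
The Einstein equation becomes $\rho\Ric+(n-1)\nabla^2\rho+(\Delta\rho+2nq)g=0$. Its trace is $\Delta\rho=-(n+1)q$, and therefore
\begin{equation}\label{eq:ric}
\rho\Ric=-(n-1)\big(\nabla^2\rho+qg\big).
\end{equation}
Since $q=-\Delta\rho/(n+1)$ is bounded, \eqref{eq:q} gives $|\nabla\rho|=1$ on $\partial X$, that is, $\nabla\rho=-N$ there.

The tensor $\Ric$ is trace free, and it is divergence free by the contracted Bianchi identity. So \eqref{eq:ric} yields Obata's identity
\begin{equation}\label{eq:div}
\dive\big(\Ric(\nabla\rho)\big)=\langle\Ric,\nabla^2\rho\rangle=-\frac{\rho}{n-1}|\Ric|^2.
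\end{equation}
On the boundary, the Gauss equation and the inequality $|L|^2\geq nH^2$ give
\begin{equation}\label{eq:gauss}
2\Ric(N,N)=n^2H^2-|L|^2-R_\gf\leq n(n-1)H^2-R_\gf.
\end{equation}
Applying the divergence theorem to \eqref{eq:div} on $\Xb$, we obtain
\begin{equation}\label{eq:key}
\begin{split}
\frac{2}{n-1}\int_X\rho|\Ric|^2\,dv&=2\int_{\partial X}\Ric(N,N)\,ds\\
&\leq\int_{\partial X}\big(n(n-1)H^2-R_\gf\big)\,ds.
\end{split}
\end{equation}
This is the inequality in the following statement.

\begin{theorem}[Raulot \cite{Ra2}]\label{thm:main}
Every scalar flat compactification $(\Xb,g)$ of a Poincar\'e-Einstein manifold $(X,g_+)$ satisfies
\begin{equation}\label{eq:main}
n(n-1)\int_{\partial X}H^2\,ds\geq\int_{\partial X}R_\gf\,ds.
\end{equation}
Equality is attained by some scalar flat compactification if and only if $(X,g_+)$ is isometric to the hyperbolic space $\mathbb{H}^{n+1}$. Whenever equality holds, $(X,g)$ is isometric to an open Euclidean ball.
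\end{theorem}

\begin{proof}
The inequality follows from \eqref{eq:key}, and the Euclidean unit ball is a compactification of $\mathbb{H}^{n+1}$ with equality.

Suppose now that equality holds. Then $\Ric=0$ by \eqref{eq:key}, so $\nabla^2\rho=-qg$ by \eqref{eq:ric}. Let $o\in X$ be a maximum point of $\rho$. Multiplying $\rho$ by a positive constant preserves $\Ric=0$, so we may assume that $\rho(o)=\frac12$. Differentiating \eqref{eq:q} gives
\[
\rho\,dq+q\,d\rho=-\nabla^2\rho(\nabla\rho,\cdot)=q\,d\rho.
\]
Hence $q$ is constant, and \eqref{eq:q} at $o$ shows that $q=1$. The vector field $Z=-\nabla\rho$ thus satisfies
\begin{equation}\label{eq:Z}
\nabla Z=\mathrm{Id},\qquad Z(o)=0,\qquad 2\rho=1-|Z|^2.
\end{equation}

Identify the unit ball of $(T_oX,g)$ with $\B^{n+1}$. For $x\in\B^{n+1}$, let $\gamma$ be the $g$-geodesic with $\gamma(0)=o$ and $\gamma'(0)=x$. By \eqref{eq:Z}, the field $Z-t\gamma'$ is parallel along $\gamma$ and vanishes at $t=0$. So, as long as $\gamma$ is defined,
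\[
Z(\gamma(t))=t\gamma'(t),\qquad \rho(\gamma(t))=\tfrac12\big(1-t^2|x|^2\big).
\]
For $0\leq t\leq 1$ the geodesic therefore stays in the compact subset $\{2\rho\geq1-|x|^2\}$ of $X$, so it exists up to time $1$. Thus $F=\exp_o$ is a $C^2$ map from $\B^{n+1}$ to $X$, and
\begin{equation}\label{eq:F}
dF_x(x)=Z(F(x)),\qquad \rho(F(x))=\tfrac12(1-|x|^2).
\end{equation}

The first relation says that $F$ carries the Euler field $V=\sum x^k\partial_k$ to $Z$. As $\mathcal{L}_Zg=2g$, the tensor $h=F^*g$ satisfies $\mathcal{L}_Vh=2h$. But $(\mathcal{L}_Vh)_{ij}=V(h_{ij})+2h_{ij}$, so each $h_{ij}$ is constant along rays. Hence $h_{ij}=h_{ij}(0)=\delta_{ij}$. In particular, $F$ is a local diffeomorphism.

The second relation shows that $F$ is proper and that $F^{-1}(o)=\{0\}$. A proper local diffeomorphism into a connected manifold is a covering, and this one has a single sheet. So $F$ is an isometry from the Euclidean ball onto $(X,g)$, and
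\[
F^*g_+=\frac{4\,|dx|^2}{(1-|x|^2)^2}
\]
is the Poincar\'e metric.
\end{proof}

\begin{remark}
Nothing is lost in \eqref{eq:gauss}. Restricting \eqref{eq:ric} to $\partial X$ shows that the boundary is umbilical, as observed in \cite{Ra1}. So \eqref{eq:key} is in fact the identity of \cite{CLW,Ra2,WW}. The proof does not need this.
\end{remark}

\begin{remark}
It is enough that $g$ and $\rho$ be $C^2$ on $\Xb$ and $C^3$ on $X$. The vector field in \eqref{eq:div} is then continuous on $\Xb$ and $C^1$ on $X$, with bounded divergence, so the divergence theorem still applies. The equality case takes place entirely in $X$.
\end{remark}

The discussion of equality used only that $\Ric=0$. It therefore also proves the following result, which is \cite[Corollary 2.1]{Ra2}.

\begin{corollary}
A Poincar\'e-Einstein manifold with a Ricci-flat compactification is isometric to $\mathbb{H}^{n+1}$.
\end{corollary}

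\section{The first eigenvalue of the conformal half-Laplacian}\label{sec:eig}

For completeness we recall the main application in \cite{Ra2}. The deduction is Raulot's, and Section \ref{sec:int} does not depend on it.

Let $(\Xb,g)$ be any compactification, with scalar curvature $R$, and consider the problem
\begin{equation}\label{eq:stek}
-\Delta U+\frac{n-1}{4n}RU=0\ \text{ in }X,\qquad N(U)+\frac{n-1}{2}HU=\mu U\ \text{ on }\partial X.
\end{equation}
By \cite{GG,CG}, this is the eigenvalue problem for the conformal half-Laplacian of $\gf$. In the setting of \cite[Section 3]{Ra2}, where the conformal infinity has non negative Yamabe invariant, its first eigenvalue is finite and has a positive eigenfunction. So the next statement contains \cite[Theorem 3.1]{Ra2}. We write $\lambda_1(P_\gf)$ for the first eigenvalue of the conformal Laplacian $P_\gf=-\Delta_\gf+\frac{n-2}{4(n-1)}R_\gf$.

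\begin{theorem}[Raulot \cite{Ra2}]
If \eqref{eq:stek} has a positive solution $U\in C^3(\Xb)$, then
\[
\mu^2\geq\frac{(n-1)^2}{n(n-2)}\lambda_1(P_\gf)\quad\text{if }n\geq3,\qquad
\mu^2\geq\frac{\pi\chi(\partial X)}{2\operatorname{Area}(\partial X,\gf)}\quad\text{if }n=2.
\]
Equality is attained by some compactification if and only if $(X,g_+)$ is isometric to $\mathbb{H}^{n+1}$.
\end{theorem}

\begin{proof}
By \eqref{eq:stek}, the compactification $\widetilde g=U^{4/(n-1)}g$ is scalar flat, with mean curvature $\frac{2\mu}{n-1}U^{-2/(n-1)}$ and boundary measure $d\widetilde s=U^{2n/(n-1)}ds$. With $w=U^{(n-2)/(n-1)}$, inequality \eqref{eq:main} for $\widetilde g$ reads
\[
\frac{4n}{n-1}\,\mu^2\int_{\partial X}w^2\,ds\geq\int_{\partial X}R_{\widetilde\gf}\,d\widetilde s.
\]
If $n=2$, then $w=1$ and the right-hand side is $4\pi\chi(\partial X)$. If $n\geq3$, then $\widetilde\gf=w^{4/(n-2)}\gf$ and the right-hand side is
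\[
\frac{4(n-1)}{n-2}\int_{\partial X}wP_\gf w\,ds\geq\frac{4(n-1)}{n-2}\lambda_1(P_\gf)\int_{\partial X}w^2\,ds.
\]
This proves both estimates. Equality in either forces equality in \eqref{eq:main} for $\widetilde g$, and Theorem \ref{thm:main} applies. Conversely, the unit ball with $U=1$ has $\mu=\frac{n-1}{2}$ and $\lambda_1(P_\gf)=\frac{n(n-2)}{4}$, and gives equality in every dimension.
\end{proof}

\begin{thebibliography}{CLW}

\bibitem[Be]{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[CG]{CG} S.-Y.~A. Chang and M.~d.~M. Gonz\'alez, \emph{Fractional Laplacian in conformal geometry}, Adv. Math. \textbf{226} (2011), 1410--1432.

\bibitem[CLW]{CLW} X. Chen, M. Lai and F. Wang, \emph{Escobar-Yamabe compactifications for Poincar\'e-Einstein manifolds and rigidity theorems}, arXiv:1712.02540.

\bibitem[GZ]{GZ} C.~R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

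\bibitem[GG]{GG} C. Guillarmou and L. Guillop\'e, \emph{The determinant of the Dirichlet-to-Neumann map for surfaces with boundary}, Int. Math. Res. Not. (2007).

\bibitem[GH]{GH} M.~J. Gursky and Q. Han, \emph{Poincar\'e-Einstein metrics and Yamabe invariants}, arXiv:1702.00294.

\bibitem[Ko]{Ko} S. Kobayashi, \emph{A theorem on the affine transformation group of a Riemannian manifold}, Nagoya Math. J. \textbf{9} (1955), 39--41.

\bibitem[Ob]{Ob} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

\bibitem[Ra1]{Ra1} S. Raulot, \emph{A remark on the rigidity of conformally compact Poincar\'e-Einstein manifolds}, arXiv:1803.03162.

\bibitem[Ra2]{Ra2} S. Raulot, \emph{Scalar flat compactifications of Poincar\'e-Einstein manifolds and applications}, arXiv:1909.08274.

\bibitem[Ros]{Ros} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

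\bibitem[Ta]{Ta} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. \textbf{117} (1965), 251--275.

\bibitem[WZ]{WZ} F. Wang and H. Zhou, \emph{Comparison theorems for GJMS operators}, Sci. China Math. \textbf{64} (2021).

\bibitem[WW]{WW} X. Wang and Z. Wang, \emph{On a sharp inequality relating Yamabe invariants on a Poincar\'e-Einstein manifold}, arXiv:2109.06020.

\bibitem[Xia]{Xia} C. Xia, \emph{Rigidity of compact manifolds with boundary and nonnegative Ricci curvature}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1801--1806.

\bibitem[Zh]{Zh} H. Zhou, \emph{Comparison theorems for fractional GJMS operators}, arXiv:2607.12859.

\end{thebibliography}

\end{document}
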